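\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\sV}{\mathsf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\HL}{\widehat{L}}
\newcommand{\PR}{\textup{Pr}}
\newcommand{\PRT}{\textup{Pr}^{\textup{t}}}
\newcommand{\PRTT}{\textup{Pr}^{\textup{t}+}}
\newcommand{\PRTTT}{\textup{Pr}^{\textup{t}\pm}}
\newcommand{\vCat}{\widehat{\operatorname{Cat}}_\dagger}
\newcommand{\Alg}{\operatorname{Alg}}
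\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\RMod}{\operatorname{RMod}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\id}{\textup{id}}

\begin{document}

\title{Categorified Koszul duality via a Nakayama lemma for higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of Iwanari's Koszul duality for presentable
$(\infty,n)$-categories with complete $t$-structures \cite[Theorems 1.1 and 4.19]{Iw}.

We begin with the background. Let $R$ be an Artin algebra over a field $k$.
Its modules and the modules over its Koszul dual form two categories which differ by a
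left completion (cf.\ \cite[X, Section 3.5]{DAG}). One level higher, it was shown in \cite{IH} that for an
Artin $\bE_2$-algebra $R$, stable categories with complete $t$-structures which are linear over $R$
correspond to those which are linear over the $\bE_2$-Koszul dual. The paper \cite{Iw} extends
this to every categorical level and applies it to deformation theory.
For chains on iterated loop spaces there is a related duality due to Pascaleff, Pavia and
Sibilla \cite{PPS}, in which a coaffine stack takes the place of the $t$-structures.

Let $n\PRTTT_k$ be the category of complete $t$-structured $k$-linear presentable
$(\infty,n)$-categories, and let $\uni_n$ be its unit. An $\bE_{n+1}$-algebra $A$ has an $n$-fold
iterated module category $(n-1)\PRTTT_A$, which is an associative algebra in $n\PRTTT_k$.
We prove the following (see Theorem~\ref{main} for the full statement):

\begin{Theorem}[Iwanari]
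\label{intromain}
Let $n\ge1$, let $R$ be an almost Artin $\bE_{n+1}$-algebra, and let $D=\DD_{n+1}(R)$ be its
Koszul dual. Put $\cA=(n-1)\PRTTT_R$ and $\cB=(n-1)\PRTTT_D$. Then
\[
\Phi=(-)\otimes_{\cA}\uni_n:\RMod_{\cA}(n\PRTTT_k)\longrightarrow \LMod_{\cB}(n\PRTTT_k)
\]
and $\Psi=\uni_n\otimes_{\cB}(-)$, in the opposite direction, are equivalences in $(n+1)\PRTTT_k$.
\end{Theorem}

{\it The method.}
The proof in \cite{Iw} computes both composites of $\Phi$ and $\Psi$. For this it needs biduality
for almost Artin algebras and the bar construction of $D$. Its initial case rests on
monoidal categories of Ind-coherent modules and on the results of \cite{IH} and \cite{CKDA}.
We use none of these, and we never compute a tensor product over $D$ or $\cB$. Our
main ingredient is a statement about $R$ alone (Proposition~\ref{nakayama}):
\begin{center}
Base change along $R\to k$ is conservative at every categorical level.
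\end{center}
Since $\uni_n$ is a dualizable $\cA$-module, this Nakayama lemma makes $\cA$ Morita equivalent to
$\End_{\cA}(\uni_n)$. An induction on $n$, applied to $k\otimes_Rk$, shows that
$\End_{\cA}(\uni_n)$ is the iterated module category of {\it some} $\bE_{n+1}$-algebra. That
algebra then has the universal property of $D$.

\vspace{2mm}

{\it The inverse functor.}
In \cite[Theorem 4.19]{Iw} the functors $\Phi$ and $\Psi$ are said to be mutually inverse. This
needs a qualification. Each is defined by a universal pairing $R\otimes_k D\to k$, and such
pairings are unique only up to automorphisms of $D$. We prove that $\Phi$ and $\Psi$ are mutually inverse
when the pairing for $\Psi$ is chosen suitably. One may use the same pairing for both if $R$ is
commutative, but not in general: Example~\ref{counter} is an Artin $\bE_2$-algebra for which this
fails. The applications in \cite{Iw} use only $\Phi$ and are not affected.

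\vspace{2mm}

{\it Earlier ideas.}
Two ideas are taken from \cite[Section 4.1]{Iw}: describing $\End_{\cA}(\uni_n)$ through
$k\otimes_Rk$, and recognizing Koszul duals by the full faithfulness of the passage to modules.
We prove what we need of them below.
Reducing an equivalence to conservativity is classical Morita theory, and it is a standard tool
for sheaves of categories \cite{Ga1}. The proof of the Nakayama lemma is in the spirit of Mathew's
descendable algebras \cite[Section 3]{Ma}; for commutative algebras, descent is carried
from one categorical level to the next in \cite[Section 5]{Ao}.
Section~\ref{zerosec} is the usual comparison of Ind-coherent and quasi-coherent modules
\cite[Section 1]{Ga2}. The obstruction in Example~\ref{counter} is the double dual, whose role as
a Serre automorphism is known from \cite{BN} and \cite{DSPS}.

\vspace{2mm}

The sections are arranged as follows. Section~\ref{presec} fixes the setting and collects formal
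facts on module categories. Section~\ref{mainsec} deduces the theorem from two propositions, which are
proved in Sections~\ref{naksec} and~\ref{zerosec}. Section~\ref{twistsec}, which is not needed for
the proof, discusses the choice of pairing.

\section{Preliminaries}
\label{presec}

\subsection{Notation}
Throughout, $k$ is a field, categories are $\infty$-categories, and indexing is cohomological.

\begin{itemize}
\item $\Alg_m(\sV)$: the $\bE_m$-algebras in a symmetric monoidal category $\sV$. Thus
$\Alg_0(\sV)$ consists of the objects under the unit, which we call pointed objects. We use
$\Alg_{l+m}\simeq\Alg_l\Alg_m$ freely \cite[5.1.2.2]{HA}. Unless an ambient category is named, algebras
are taken in $\Mod_k$.

\item An algebra $D$ is {\it coconnective} if $H^i(D)=0$ for $i<0$. Since $k$ is a field, such algebras
are closed under tensor products.

\item An augmented algebra $R$ is {\it almost Artin} if it is connective, each $H^i(R)$ is finite
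dimensional, and the kernel of $H^0(R)\to k$ is nilpotent. It is {\it Artin} if it is moreover bounded.

\item $\DD_m(R)$: the Koszul dual of an augmented $\bE_m$-algebra $R$. It represents the functor
sending $C\in\Alg_m(\Mod_k)$ to the space of algebra maps $R\otimes_kC\to k$ extending the
augmentation. A universal element $R\otimes_k\DD_m(R)\to k$ is a {\it universal pairing}.
Passing to fibers over augmentations of $C$ gives the form of the definition used in
\cite[X, Section 4.4]{DAG} and \cite{Iw}.

\item $\vCat$: the symmetric monoidal category of large categories with small colimits and functors
preserving them. We write $\kappa_0$ for the cardinality of the universe of small sets.

\item $\sV^+$: for $\sV\in\CAlg(\vCat)$, the category of $\kappa_0$-compact objects of
$\Mod_{\sV}(\vCat)$. It contains the dualizable objects and is closed under small colimits and
tensor products, so $\sV^+\in\CAlg(\vCat)$ \cite[Section 5.1]{Ste}.
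\end{itemize}

\subsection{Module categories}
Let $\sV\in\CAlg(\vCat)$, and let $\cA$ be an algebra in $\Mod_{\sV}(\vCat)$. We use the following
general facts and their mirror images.

\begin{itemize}
\item[(M1)] The functor $\Alg_1(\sV)\to\Alg_0(\sV^+)$, $A\mapsto(\LMod_A(\sV),A)$, is symmetric monoidal
and fully faithful, and it preserves geometric realizations. For presentable $\sV$, it is left adjoint to
$(\cM,M)\mapsto\End(M)^{op}$ \cite[4.8.5.5, 4.8.5.11, 4.8.5.13, 4.8.5.16]{HA}. (The claim on realizations
reduces to the presentable case in the larger universe, since $\Ind_{\kappa_0}$ is conservative, is symmetric
monoidal and preserves colimits.) Morphisms $\LMod_A(\sV)\to\LMod_B(\sV)$ in $\sV^+$
correspond to bimodules \cite[4.8.4.1]{HA}.

\item[(M2)] Let $K\in\Alg_1(\cA)$. Then $\cM\otimes_{\cA}\RMod_K(\cA)\simeq\RMod_K(\cM)$, naturally in the right
$\cA$-module $\cM$. The left $\cA$-module $\RMod_K(\cA)$ is dualizable with dual $\LMod_K(\cA)$. The evaluation is
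$\otimes_K$, and the coevaluation picks out the bimodule $K$ \cite[4.8.4.6, 4.8.4.8]{HA}.

\item[(M3)] Let $M$ be an object of a left $\cA$-module $\cM$. If $X\mapsto X\otimes M$ has a right adjoint
$r:\cM\to\cA$ which is conservative, colimit-preserving and $\cA$-linear, then $r$ induces an equivalence of
$\cA$-modules $\cM\simeq\RMod_{r(M)}(\cA)$ \cite[4.8.5.8]{HA}.

\item[(M4)] Let $M$ be an $A$-$B$-bimodule in $\sV$ which is dualizable as a left $A$-module. Then its dual $N$ is a
$B$-$A$-bimodule, and there are bimodule maps $B\to N\otimes_AM$ and $M\otimes_BN\to A$ satisfying the triangle
identities \cite[4.6.2.1, 4.6.2.13]{HA}.
\end{itemize}

\begin{Lemma}
\label{morita}
Let $A\in\Alg_1(\sV)$, and let $P$ be a dualizable left $A$-module with dual $Q$. Then $E=\End_A(P)$ exists in
$\Alg_1(\sV)$, and $Q$ extends to a right $A\otimes E$-module. If $(-)\otimes_AP:\RMod_A(\sV)\to\sV$ is
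conservative, the following holds.
\begin{enumerate}
\item The functors $(-)\otimes_AP$ and $Q\otimes_E(-)$ are mutually inverse $\sV$-linear equivalences between
$\RMod_A(\sV)$ and $\LMod_E(\sV)$.
\item The left $A$-module $A$ is a geometric realization of modules $v\otimes P$ with $v\in\sV$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The object $Q\otimes_AP$ is a Hom object from $P$ to itself, so it underlies an endomorphism algebra
\cite[4.7.1.40, 4.7.1.41]{HA}. Apply (M4) to the $A$-$E^{op}$-bimodule $P$. It shows that $Q\otimes_E(-)$ is left adjoint to
$(-)\otimes_AP$, with unit induced by the equivalence $E\to Q\otimes_AP$. By a triangle identity and
conservativity, the counit is an equivalence as well. This gives (1). In particular $A$ is equivalent, as a bimodule, to
$Q\otimes_EP=|Q\otimes E^{\otimes\bullet}\otimes P|$, which gives (2).
\end{proof}

\subsection{Higher module categories with $t$-structures}
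Let $\PRT_k$ be the category of $k$-linear presentable stable categories with accessible $t$-structures, and right
$t$-exact $k$-linear functors preserving colimits. A set of objects {\it generates} a $t$-structure, whose
connective part is its closure under colimits and extensions \cite[1.4.4.11]{HA}. Colimits and tensor products in $\PRT_k$ are those of
the underlying categories, with the $t$-structure generated by the images of connective objects.

Completeness is meant as in \cite[1.2.1]{HA}. The right complete objects form a coreflective subcategory $\PRTT_k$
which is closed under tensor products. The left completion $\HL\cC=\lim_m\cC^{\ge-m}$ does not change $\cC^{\ge0}$. It is a
symmetric monoidal localization of $\PRTT_k$ onto the subcategory $\PRTTT_k$ of objects which are complete on both sides
\cite[VIII, Section 4.6]{DAG}. Hence $\PRTTT_k\in\CAlg(\vCat)$. We put
\[
\sV_0=\Mod_k,\qquad \sV_1=\PRTTT_k,\qquad \sV_{n+1}=\sV_n^+\quad(n\ge1).
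\]
Thus $\sV_n=n\PRTTT_k$. Its unit $\uni_n$ is $\sV_{n-1}$ for $n\ge1$, and $\uni_0=k$. Tensor products of objects of $\sV_n$ are
always taken in $\sV_n$.

For an algebra $A$ we give $\LMod_A$ the $t$-structure generated by $A$. Its coconnective objects are the modules with
$H^i=0$ for $i<0$. It is right complete, and it is also left complete if $A$ is connective
\cite[1.2.1.19, 7.1.1.13]{HA}. For $A\in\Alg_m(\Mod_k)$ and $n\le m$, define $A^{(n)}\in\Alg_{m-n}(\sV_n)$ by
\[
A^{(0)}=A,\qquad A^{(1)}=\HL\LMod_A,\qquad A^{(n)}=\LMod_{A^{(n-1)}}(\sV_{n-1})\quad(n\ge2).
\]
In the notation of the Introduction, $A^{(n)}=(n-1)\PRTTT_A$. For connective $A$ the last formula holds for $n=1$ too.

\begin{Lemma}
\label{theta}
For $1\le n\le m$, the functor $A\mapsto A^{(n)}$ from $\Alg_m(\Mod_k)$ to $\Alg_{m-n}(\sV_n)$ is symmetric monoidal and
preserves geometric realizations. If $D$ is coconnective, then $\Map(C,D)\simeq\Map(C^{(n)},D^{(n)})$ for every $C$.
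\end{Lemma}

\begin{proof}
Suppose first that $m=n=1$. A colimit-preserving functor out of $\LMod_A$ is right $t$-exact exactly when it sends $A$ to a connective
object, and the $t$-structure of $\LMod_A\otimes\LMod_B$ is generated by $A\otimes_kB$. So (M1) and the properties of $\HL$ show that
$A\mapsto A^{(1)}$ is symmetric monoidal and left adjoint to $(\cM,M)\mapsto\End(M)^{op}$. The unit of this adjunction is an
equivalence at a coconnective $D$, because $\HL$ does not change coconnective objects. The adjunction passes to
$\bE_{m-1}$-algebras, which settles the case $n=1$. The remaining steps are covered by (M1), since realizations of algebras are
computed on underlying objects.
\end{proof}

\begin{Lemma}
\label{tmod}
Let $n\ge1$, $\cA\in\Alg_1(\sV_n)$ and $K\in\Alg_1(\cA)$. If $n=1$, assume that $K$ is connective. Then \textup{(M2)} holds for
modules in $\sV_n$. When $n=1$, the forgetful functor $\RMod_K(\cM)\to\cM$ is $t$-exact.
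\end{Lemma}

\begin{proof}
For $n\ge2$ we only have to note that a dualizable module over a $\kappa_0$-compact algebra is $\kappa_0$-compact.
For $n=1$, give $\RMod_K(\cM)$ the $t$-structure generated by the objects $X\otimes K$ with $X$ connective. Then the formula of (M2) holds
in $\PRT_k$. The forgetful functor is left $t$-exact by adjunction, and right $t$-exact because $K$ is connective. It is also conservative and
preserves limits and colimits. So $\RMod_K(\cM)$ inherits left and right completeness from $\cM$, and the formula holds in $\sV_1$.
The evaluation and the coevaluation are right $t$-exact, again because $K$ is connective.
\end{proof}

\begin{Lemma}
\label{unitmod}
Let $n\ge1$, let $R$ be a connective augmented $\bE_{n+1}$-algebra, and put $\cA=R^{(n)}$. There is an algebra $K\in\Alg_1(\cA)$, whose
underlying object is the left $R^{(n-1)}$-module $\uni_{n-1}$, such that
\[
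\uni_n\simeq\RMod_K(\cA)\ \text{ as left $\cA$-modules},\qquad \uni_n\simeq\LMod_K(\cA)\ \text{ as right $\cA$-modules}.
\]
In particular, the left $\cA$-module $\uni_n$ is dualizable, and its dual is the right $\cA$-module $\uni_n$.
\end{Lemma}

\begin{proof}
The augmentation $\epsilon:\cA\to\sV_{n-1}$ is monoidal. Its right adjoint $r$ is restriction along $R^{(n-1)}\to\uni_{n-1}$. So $r$ is lax
monoidal, conservative, colimit-preserving and $\sV_{n-1}$-linear, and it is $t$-exact if $n=1$. Put $K=r(\uni_{n-1})$. The map
$X\otimes r(v)\to r(\epsilon(X)\otimes v)$ is an equivalence for free modules $X$ by $\sV_{n-1}$-linearity, and hence for all $X$. The same holds on the
other side. Now apply (M3) and Lemma~\ref{tmod}.
\end{proof}

\section{Higher categorified Koszul duality}
\label{mainsec}

Let $n\ge1$, and let $R$ be an almost Artin $\bE_{n+1}$-algebra. Put $\cA=R^{(n)}$ and $\cB=\DD_{n+1}(R)^{(n)}$. A universal pairing $\mu$ induces
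an algebra map $\cA\otimes\cB\to\uni_n$. Through it $\uni_n$ becomes a left $\cA\otimes\cB$-module $P_\mu$ and a right $\cA\otimes\cB$-module $Q_\mu$.
We obtain two morphisms in $\sV_{n+1}$:
\[
\Phi_\mu=(-)\otimes_{\cA}P_\mu:\RMod_{\cA}(\sV_n)\rightleftarrows\LMod_{\cB}(\sV_n):Q_\mu\otimes_{\cB}(-)=\Psi_\mu.
\]

\begin{Theorem}
\label{main}
Both $\Phi_\mu$ and $\Psi_\mu$ are equivalences in $\sV_{n+1}$. Moreover, there is an automorphism $\sigma$ of $\DD_{n+1}(R)$ such that $\Phi_\mu$ and $\Psi_\nu$
are mutually inverse, where $\nu$ is the universal pairing $\mu\circ(\id\otimes\sigma)$.
\end{Theorem}

The theorem will follow from the next two propositions, which are proved in Sections~\ref{naksec} and~\ref{zerosec}.

\begin{Proposition}[Nakayama lemma]
\label{nakayama}
For $n\ge1$ and an almost Artin $\bE_{n+1}$-algebra $R$, the base change functor
$(-)\otimes_{R^{(n)}}\uni_n:\RMod_{R^{(n)}}(\sV_n)\to\sV_n$ is conservative.
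\end{Proposition}

\begin{Proposition}
\label{casezero}
For an almost Artin $\bE_1$-algebra $R$, there is a coconnective $\bE_1$-algebra $D$ with $(\RMod_R,k)\simeq(\HL\LMod_D,D)$ in $\Alg_0(\sV_1)$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the following assertion for $n\ge0$.
\begin{itemize}
\item[$(*_n)$] For every almost Artin $\bE_{n+1}$-algebra $R$, there is a coconnective $\bE_{n+1}$-algebra $D$ with
$(\RMod_{R^{(n)}}(\sV_n),\uni_n)\simeq D^{(n+1)}$ in $\Alg_0(\sV_{n+1})$.
\end{itemize}
Proposition~\ref{casezero} is $(*_0)$. We let $n\ge1$, assume $(*_{n-1})$, and prove $(*_n)$ together with the theorem.
By Lemmas~\ref{unitmod} and~\ref{morita}, the left $\cA$-module $\uni_n$ has an endomorphism algebra $\cE\in\Alg_1(\sV_n)$. An action of an algebra $\cC$ on this
module is an extension of the $\cA$-action on $\uni_n$ to an $\cA\otimes\cC$-action. Therefore
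\begin{equation}
\label{univ}
\Map_{\Alg_1(\sV_n)}(\cC,\cE)\simeq\{\text{algebra maps }\cA\otimes\cC\to\uni_n\text{ extending the augmentation}\}.
\end{equation}

\vspace{1mm}
{\it Step 1: the pointed object underlying $\cE$.}
View $R$ as an associative algebra in $\Alg_n(\Mod_k)$, and let $S=k\otimes_Rk=|R^{\otimes\bullet}|$. This augmented $\bE_n$-algebra is almost Artin.
Indeed, it is connective with $H^0(S)=k$, and each $H^i(S)$ is finite dimensional because it depends only on a finite skeleton.
By Lemma~\ref{theta},
\[
\uni_n\otimes_{\cA}\uni_n\simeq S^{(n)}=\LMod_{S^{(n-1)}}(\sV_{n-1}).
\]
For $v\in\sV_n$, the base change adjunction gives
\[
\Map(v,\cE)\simeq\Map_{\cA}(\uni_n\otimes v,\uni_n)\simeq\Map((\uni_n\otimes_{\cA}\uni_n)\otimes v,\uni_n).
\]
So $\cE$ is the dual of $S^{(n)}$, and its unit is the functional given by base change along the augmentation of $S$. By Lemma~\ref{tmod}, applied to the algebra
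$S^{(n-1)}$ in $\sV_{n-1}$, this dual is $\RMod_{S^{(n-1)}}(\sV_{n-1})$, and this functional is the right module $\uni_{n-1}$. Now $(*_{n-1})$, applied to $S$,
shows that the pointed object underlying $\cE$ is $(D')^{(n)}$ for a coconnective $\bE_n$-algebra $D'$.

\vspace{1mm}
{\it Step 2: the algebra $\cE$.}
By Lemma~\ref{theta}, the functor $(-)^{(n)}$ identifies the coconnective $\bE_n$-algebras with a full symmetric monoidal subcategory of $\Alg_0(\sV_n)$.
By Step 1, $\cE$ is an associative algebra in this subcategory. Hence $\cE\simeq D^{(n)}$ in $\Alg_1(\sV_n)$ for a coconnective $\bE_{n+1}$-algebra $D$.
Let $C$ be any $\bE_{n+1}$-algebra. We combine \eqref{univ} with Lemma~\ref{theta}, applied to the coconnective targets $D$ and $k$:
\[
\Map(C,D)\simeq\Map(C^{(n)},\cE)\simeq\{\text{algebra maps }R\otimes_kC\to k\text{ extending the augmentation}\}.
\]
Thus $D$ is a Koszul dual of $R$, and its universal pairing induces the tautological action of $\cA\otimes\cE$ on $\uni_n$. By uniqueness of representing objects, we may assume that this pairing is
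$\mu$ and that $\cE=\cB$.

\vspace{1mm}
{\it Step 3: the functor $\Phi_\mu$.}
By Proposition~\ref{nakayama} and Lemma~\ref{morita}, $\Phi_\mu$ is an equivalence. Its inverse is $Q\otimes_{\cB}(-)$, where $Q$ is a right $\cA\otimes\cB$-module. By
Lemma~\ref{unitmod}, the right $\cA$-module underlying $Q$ is $\uni_n$. So the inverse carries $\cB$ to $\uni_n$, and
$(\RMod_{\cA}(\sV_n),\uni_n)\simeq(\LMod_{\cB}(\sV_n),\cB)=D^{(n+1)}$. This proves $(*_n)$.

\vspace{1mm}
{\it Step 4: the functor $\Psi_\mu$.}
The action on $Q$ is given by an algebra map $\cA\otimes\cB\to\uni_n$ extending the augmentation. The mirror image of \eqref{univ} says that $\End_{\cA}(Q)^{op}$ also represents the
right-hand side of \eqref{univ}. The action map $\cB\to\End_{\cA}(Q)^{op}$ is an equivalence, since $Q\otimes_{\cB}(-)$ is a $\sV_n$-linear equivalence carrying $\cB$ to $Q$.
So our map $\cA\otimes\cB\to\uni_n$ is universal, and it differs from the one induced by $\mu$ by an automorphism of $\cB$. By Lemma~\ref{theta}, this automorphism comes from an automorphism $\sigma$
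of $D$. Hence $Q\simeq Q_\nu$ with $\nu=\mu\circ(\id\otimes\sigma)$, and $\Psi_\nu$ is inverse to $\Phi_\mu$. Finally, $\Psi_\mu$ is an equivalence, because it differs from $\Psi_\nu$ by the
autoequivalence of $\LMod_{\cB}(\sV_n)$ induced by $\sigma$.
\end{proof}

We record the consequence on which the deformation theory of \cite[Section 7]{Iw} is based. Let $\cD\in\sV_n$, and let $\textup{Deform}_{\cD}(R)$ be the space of right $\cA$-modules $\cM$
equipped with an equivalence $\cM\otimes_{\cA}\uni_n\simeq\cD$. The Hochschild cohomology $\HH^\bullet(\cD/k)$, when it exists, is the $\bE_{n+1}$-algebra representing the functor which sends $C$ to the space
of left $C^{(n)}$-module structures on $\cD$.

\begin{Corollary}
If $\HH^\bullet(\cD/k)$ exists, then
\[
\textup{Deform}_{\cD}(R)\simeq\Map_{\Alg_{n+1}(\Mod_k)}(\DD_{n+1}(R),\HH^\bullet(\cD/k)).
\]
\end{Corollary}

\begin{proof}
The composite of $\Phi_\mu$ with the forgetful functor to $\sV_n$ is base change. Take fibers over $\cD$.
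\end{proof}

\section{The Nakayama lemma}
\label{naksec}

We prove Proposition~\ref{nakayama} by induction on $n$. Put $\cA=R^{(n)}$, and let $K\in\Alg_1(\cA)$ be as in Lemma~\ref{unitmod}. Let $F:\cM\to\cN$ be a morphism of right $\cA$-modules in $\sV_n$ which
becomes an equivalence after base change. By Lemmas~\ref{tmod} and~\ref{unitmod}, this means that
\[
F_K:\RMod_K(\cM)\longrightarrow\RMod_K(\cN)
\]
is an equivalence in $\sV_n$. We must show that $F$ is an equivalence.

Call $Y\in\cM$ {\it good} if $\Map(X,Y)\to\Map(FX,FY)$ is an equivalence for all $X\in\cM$. The functor $F_K$ commutes with the free and forgetful functors, and
$\Map(X,Y\otimes K)\simeq\Map_K(X\otimes K,Y\otimes K)$. This gives two facts:
\begin{itemize}
\item[(a)] For $Y\in\cM$, the object $Y\otimes K$ is good.
\item[(b)] For $Z\in\cN$, the object $Z\otimes K$ is the image of an object of $\cM$. The latter can be chosen connective if $n=1$ and $Z$ is connective.
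\end{itemize}
It remains to build the unit $\uni_{\cA}$ from $K$. We do so by a limit when $n=1$, and by a colimit when $n\ge2$.

\subsection{The case of $n=1$}
Say that a tower $(Y_j)$ under an object $Y$ {\it converges} to $Y$ if the fibers of $Y\to Y_j$ become arbitrarily highly connective. Right $t$-exact functors preserve convergence. In a left complete category
$\cC\simeq\lim_m\cC^{\ge-m}$, a convergent tower is a limit diagram. Moreover, if the fibers of $Y_j\to Y_{j-1}$ become arbitrarily highly connective, then $(Y_j)$ converges to some object. Both claims hold
because each tower $(\tau^{\ge-m}Y_j)_j$ is eventually constant.

Here $\cA=\LMod_R$ and $K=k$. The modules $R_j=\tau^{\ge-j}R$ converge to $\uni_{\cA}=R$. The fiber of $R_j\to R_{j-1}$ is $H^{-j}(R)[j]$, and $H^{-j}(R)$ is a finite iterated extension of copies of $K$,
since $R$ is almost Artin.

Let $Y\in\cM^{\le0}$. Good objects are closed under shifts and extensions, so each $Y\otimes R_j$ is good by (a). These objects converge to $Y$, and their images converge to $FY$. Hence $Y$ is good.
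It follows that $F$ is fully faithful on $\cM^{\le0}$, and that the essential image of $\cM^{\le0}$ is closed under extensions.

Let $Z\in\cN^{\le0}$. By (b) and closure under extensions, there are $W_j,Y_j\in\cM^{\le0}$ with $FW_j\simeq Z\otimes H^{-j}(R)$ and $FY_j\simeq Z\otimes R_j$. By full faithfulness, the tower $(Z\otimes R_j)$ lifts
to a tower $(Y_j)$, and the cofiber of $Y_j\to Y_{j-1}$ is $W_j[j+1]$. So $(Y_j)$ converges to a connective object $Y$, and $FY\simeq\lim_jZ\otimes R_j\simeq Z$.

Thus $F:\cM^{\le0}\to\cN^{\le0}$ is an equivalence. By right completeness, $F$ is an equivalence in $\sV_1$.

\subsection{The case of $n\ge2$}
Put $\cA'=R^{(n-1)}$. Then $\cA=\LMod_{\cA'}(\sV_{n-1})$, the unit $\uni_{\cA}$ is the module $\cA'$, and $K$ is the module $\uni_{n-1}$. We apply Lemma~\ref{unitmod} and the inductive hypothesis to the $\bE_n$-algebra underlying $R$.
They show that $K$ is a dualizable left $\cA'$-module and that $(-)\otimes_{\cA'}K$ is conservative. By Lemma~\ref{morita}~(2), $\uni_{\cA}$ is a geometric realization of objects $v\otimes K$ with $v\in\sV_{n-1}$.
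Tensoring with this resolution, we obtain:
\begin{itemize}
\item[(c)] Every object of $\cM$ or of $\cN$ is a geometric realization of objects of the form $X\otimes K$.
\end{itemize}

\begin{Lemma}
\label{dual}
In the monoidal category $\cA$, the object $K$ has a dual $K^\vee$, with evaluation $K^\vee\otimes K\to\uni_{\cA}$. Moreover, $K^\vee$ is a retract of $K^\vee\otimes K$.
\end{Lemma}

\begin{proof}
By (M1), the endofunctor $(-)\otimes K$ of $\cA$ is given by an $\cA'$-bimodule whose underlying left module is $K$. By (M4), it has a right adjoint $G$ which is colimit-preserving and $\sV_{n-1}$-linear.
Put $K^\vee=G(\uni_{\cA})$, and let $e:K^\vee\otimes K\to\uni_{\cA}$ be the counit. The map $X\otimes K^\vee\to G(X)$ adjoint to $\id_X\otimes e$ is an equivalence for free modules $X=v\otimes\uni_{\cA}$, and hence for
all $X$. So $e$ exhibits $K^\vee$ as a dual of $K$ \cite[4.6.1.6]{HA}.

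Let $m$ be the multiplication of $K$. The map $e\circ(\id\otimes m):K^\vee\otimes K\otimes K\to\uni_{\cA}$ is adjoint to a map $K^\vee\otimes K\to K^\vee$. By unitality of $m$, the latter is a retraction of the map
$K^\vee\to K^\vee\otimes K$ induced by the unit of $K$.
\end{proof}

Let $X,Y\in\cM$. The object $Y\otimes K^\vee$ is a retract of $Y\otimes K^\vee\otimes K$, so it is good by (a). Since $F$ is $\cA$-linear, it induces an equivalence
\[
\Map(X\otimes K,Y)\simeq\Map(X,Y\otimes K^\vee)\simeq\Map(FX,FY\otimes K^\vee)\simeq\Map(F(X\otimes K),FY).
\]
As $F$ preserves colimits, (c) shows that $F$ is fully faithful. Its essential image is then closed under colimits, so it is all of $\cN$ by (b) and (c). This completes the proof of Proposition~\ref{nakayama}. \qed

\section{The case of $n=0$}
\label{zerosec}

\begin{proof}[Proof of Proposition~\ref{casezero}]
Let $D=\End(k)^{op}$, where $k\in\RMod_R$. This algebra is coconnective because $k$ lies in the heart. Let $\Coh\subset\RMod_R$ consist of the modules with finite dimensional total cohomology. It is the thick
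subcategory generated by $k$, and $\Coh^{\le0}$ is generated under extensions by the $k[i]$ with $i\ge0$. Hence the functor $\LMod_D\to\RMod_R$ carrying $D$ to $k$ is identified with the canonical functor
$\Ind(\Coh)\to\RMod_R$. Under this identification the $t$-structure generated by $D$ becomes $(\Ind(\Coh^{\le0}),\Ind(\Coh^{\ge0}))$ (see \cite[VIII, 5.4.1]{DAG} for the latter), and the functor is $t$-exact.
Since $\RMod_R$ is left complete, it suffices to show that
\[
\Ind(\Coh^{\ge0})\longrightarrow\RMod_R^{\ge0}
\]
is an equivalence.

The functor $\tau^{\ge0}:\RMod_R\to\RMod_R^{\ge0}$ preserves compact objects and filtered colimits. So the modules $\tau^{\ge0}N$, with $N$ perfect, are compact in $\RMod_R^{\ge0}$ and generate it under filtered colimits.
They belong to $\Coh^{\ge0}$, and it remains to see that every $M\in\Coh^{\ge0}$ is of this form.

Start with $N=0\to M$. If the cofiber $C$ of $N\to M$ has top cohomology in degree $j$, then $H^j(C)$ is finite dimensional. Choose a map $R[-j]^{\oplus a}\to C$ which is surjective on $H^j$, and replace $N$ by the perfect module
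$M\times_CR[-j]^{\oplus a}$. The new cofiber lies in degrees $<j$. After finitely many steps it lies in degrees $\le-2$, and then $\tau^{\ge0}N\simeq M$.
\end{proof}

\section{The choice of pairing}
\label{twistsec}

We keep the notation of Section~\ref{mainsec} and determine when $\sigma$ can be omitted from Theorem~\ref{main}. By Lemma~\ref{tmod}, $\cA$ is a dualizable object of $\sV_n$. Its dual $\cA^*$ is an $\cA$-bimodule.

\begin{Proposition}
\label{composite}
We have $\Psi_\mu\circ\Phi_\mu\simeq(-)\otimes_{\cA}\cA^*$. Hence $\Phi_\mu$ and $\Psi_\mu$ are mutually inverse in $\sV_{n+1}$ if and only if $\cA^*\simeq\cA$ as bimodules. This holds if $R$ is commutative.
\end{Proposition}

\begin{proof}
Let $Q$ be the $\cA$-linear dual of $P_\mu$, as in Step 3. There are equivalences of right $\cA\otimes\cB$-modules
\[
Q_\mu\simeq\Hom(P_\mu,\uni_n)\simeq\Hom_{\cA}(P_\mu,\cA^*)\simeq Q\otimes_{\cA}\cA^*.
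\]
Since $Q\otimes_{\cB}(-)$ is inverse to $\Phi_\mu$, the formula follows, and (M1) gives the criterion. If $R$ is commutative, then $\cA=\Mod_{R^{(n-1)}}(\sV_{n-1})$ is a commutative algebra. Its multiplication, followed by the
forgetful functor, is the duality pairing of (M2). So $\cA^*\simeq\cA$ as modules over the commutative algebra $\cA$, and hence as bimodules.
\end{proof}

\begin{Example}
\label{counter}
The criterion can fail for $n=1$. Let $\Gamma=k\langle x,y,z\rangle$ be the free graded algebra on generators of degrees $2,2,4$. Make it a Hopf algebra by declaring $x$ and $y$ primitive and putting
$\Delta z=z\otimes1+x\otimes y+1\otimes z$. The antipode $s$ satisfies $s(z)=-z+xy$, so
\[
s^2(z)=z-xy+yx.
\]
The derived category of dg $\Gamma$-modules is monoidal under $\otimes_k$. Let $R$ be the $\bE_2$-algebra of endomorphisms of its unit. Since $\Gamma$ is free, $H^*(R)$ has a basis in degrees $0,-1,-1,-3$, so $R$ is Artin.
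The perfect objects of $\cA=\LMod_R$ are identified, monoidally, with the thick subcategory generated by the trivial $\Gamma$-module. They have duals $Y^\vee$ and ${}^\vee Y$ on both sides. They include every finite dimensional graded
$\Gamma$-module $Z$, and $Z^{\vee\vee}$ is $Z$ with the action twisted by $s^2$.

Suppose that $\phi:\cA\to\cA^*$ is an equivalence of bimodules. The category $\cA^*$ consists of the $k$-linear colimit-preserving functors $\cA\to\Mod_k$, and its compact objects are the functors $\Hom(L,-)$ with $L$ perfect.
Write $\phi(\uni_{\cA})=\Hom(L,-)$. For perfect $Y$, linearity on the two sides gives
\[
\Hom(L\otimes{}^\vee Y,-)\simeq\phi(Y)\simeq\Hom(Y^\vee\otimes L,-).
\]
Taking $Y=Z^\vee$, we get $L\otimes Z\simeq Z^{\vee\vee}\otimes L$. Taking $Y$ with $\phi(Y)\simeq\Hom(\uni_{\cA},-)$, we get $Y^\vee\otimes L\simeq\uni_{\cA}$. So $H^*(L)$ is one-dimensional, and therefore a trivial $\Gamma$-module.
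Passing to cohomology, we conclude that $Z\cong Z^{\vee\vee}$ as $\Gamma$-modules.

Now let $Z$ have basis $e_0,e_2,e_4$, with $e_i$ in degree $i$. Put $ye_0=e_2$ and $xe_2=e_4$, and let all other actions of generators on basis vectors be zero. Then $z$ acts as zero on $Z$, whereas on $Z^{\vee\vee}$ it sends $e_0$ to
$-e_4$. This is a contradiction. By Proposition~\ref{composite}, the equivalences $\Phi_\mu$ and $\Psi_\mu$ are not mutually inverse in $2\PRTTT_k$ for this $R$.
\end{Example}

\end{document}
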